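\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\stab}{\mathbf{stab}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
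\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Endotrivial objects of the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M05, 18G80, 20G05, 20C20}
\keywords{Endotrivial object, higher Verlinde category, tilting module, Picard group, Jordan type}

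\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We classify the endotrivial objects of the higher Verlinde categories $\Ver_{p^n}$, that is, the invertible objects of their stable categories. For $n\geq 3$ they form a group isomorphic to $\Z\times\Z/2\Z$ if $p$ is odd and to $\Z$ if $p=2$. The analogue of Dade's theorem fails: the first syzygy of the unit has a $p$th tensor root, which we construct from a symmetric power. We deduce that for $n\geq2$, the bounded homotopy category of $SL_2$-tilting modules modulo the $n$th Steinberg ideal has Picard group $\Z^2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Da78}, Dade proved that every endotrivial module for an abelian $p$-group is, up to projective summands, a syzygy of the trivial module. This theorem is the base case of the classification of endotrivial modules for all $p$-groups by Carlson and Th\'evenaz \cite{CT04,CT05}. The corresponding problem for finite group schemes was taken up by Carlson and Nakano in \cite{CN11}.

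The problem makes sense in any finite symmetric tensor category. In characteristic $p$ there are such categories which do not come from group schemes, most notably the higher Verlinde categories $\Ver_{p^n}$. They were constructed by Benson and Etingof \cite{BE19} for $p=2$, and by Benson, Etingof, and Ostrik \cite{BEO23} and Coulembier \cite{Co21} for all $p$. The category $\Ver_{p^n}$ is the abelian envelope of the category $\calT_n$ of tilting modules for $SL_2$ modulo the ideal generated by the $n$th Steinberg module. It is not semisimple when $n\geq2$. In this paper, we determine its endotrivial objects. To our knowledge, this had not been done for any $n\geq 3$.

\begin{definition}
An object $X$ of $\Ver_{p^n}$ is \textit{endotrivial} if $X\otimes X^*\cong\one\oplus P$ with $P$ projective. The endotrivial objects, taken up to projective summands, form an abelian group $T(\Ver_{p^n})$ under $\otimes$. This is the Picard group of the stable category.
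\end{definition}

Write $V$ for the image in $\Ver_{p^n}$ of the natural $SL_2$-module, and $\Omega X$ for the kernel of a projective cover of $X$. The only invertible objects of $\Ver_{p^n}$ are $\one$ and $g:=\Sym^{p^n-2}V$, and these coincide exactly when $p=2$. The naive analogue of Dade's theorem would say that their syzygies are the only endotrivial objects. In fact, they form a subgroup of index $p$ when $n\geq3$. The following combines Theorems \ref{thm:main} and \ref{thm:n2}.

\begin{theorem}\label{thm:intro1}
Let $n\geq2$, and set $S:=\Sym^{p^{n-1}-2}V$ and $\Theta:=g\otimes\Omega(S^*)$.
\begin{enumerate}
\item $S$ and $\Theta$ are endotrivial, and $\Theta^{\otimes p}\cong\Omega\one\oplus P$ with $P$ projective.
\item If $n\geq3$, then
\[T(\Ver_{p^n})=\langle[\Theta]\rangle\times\langle[g]\rangle\cong\begin{cases}\Z\times\Z/2\Z&\text{if $p$ is odd,}\\ \Z&\text{if $p=2$.}\end{cases}\]
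\item If $p$ is odd, then $T(\Ver_{p^2})=\langle[\Omega\one]\rangle\times\langle[S]\rangle\cong\Z/2(p-1)\Z\times\Z/2\Z$. The group $T(\Ver_4)$ is trivial.
\end{enumerate}
\end{theorem}

For finite groups, one studies endotrivial modules by restricting to subgroups. The categories $\Ver_{p^n}$ are incompressible, so they have no analogous exact restriction functors. We work with derived categories instead. We embed $D^b(\Ver_{p^n})$ into a localization of the stable category of graded modules for the $n$th Frobenius kernel of the additive group. An object of $\Ver_{p^n}$ then has a stable Jordan type at each point of an affine space of dimension $n-1$, and an endotrivial object gives a graded line bundle on the complement of the origin. For $n\geq3$, we prove that this local data determines the object, and that the symmetry of $SL_2$-characters forces the degree of the line bundle to be divisible by $p^{n-1}$.

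Several ingredients have precedents. Coulembier and Flake \cite{CF24} relate $\Ver_{p^n}$ to elementary abelian $p$-groups by restricting tilting modules. The form of the Ext groups which appear in our embedding was predicted by Benson and Etingof in \cite{BE22}. The description of endotriviality by Jordan types is due to Carlson, Friedlander, and Pevtsova \cite{CFP08}, and the passage from Jordan types to vector bundles is due to Friedlander and Pevtsova \cite{FP11}. Line bundles on support varieties were used to study endotrivial modules by Balmer \cite{Ba10}, and Mathew \cite{Ma15} proved Dade's theorem by descent.

Finally, we consider complexes. The inclusion $\calT_n\subseteq\Ver_{p^n}$ resembles the inclusion of the $p$-permutation modules of a finite group into all modules. Miller classified the invertible complexes of $p$-permutation modules by means of integer invariants called h-marks \cite{Mi24,Mi25}. The same method, together with Theorem \ref{thm:intro1}, gives the following, which is Theorem \ref{thm:complexes}.

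\begin{theorem}
Let $n\geq2$. The Picard group of $K^b(\calT_n)$ is free abelian of rank two. A basis is given by $\one[1]$ and a tilting resolution of the $SL_2$-module $\Sym^{p^n-2}V$.
\end{theorem}

We proceed as follows. Section 2 presents $D^b(\Ver_{p^n})$ as a localization of $K^b(\calT_n)$. Section 3 sets up the graded modules and their cohomology, and Section 4 constructs the embedding. Section 5 gives a local criterion for an object to be stably trivial. The classification occupies Section 6 for $n\geq3$ and Section 7 for $n=2$. Section 8 treats invertible complexes.

\textbf{Notation:} Throughout, $k$ is algebraically closed of characteristic $p>0$, $G=SL_2$, $n\geq1$, $m:=n-1$, and $\calV:=\Ver_{p^n}$. Modules for $G$ and for finite-dimensional algebras are finite-dimensional. We write $L(c)$, $\nabla(c)=\Sym^cV$, and $T(c)$ for the simple, costandard, and indecomposable tilting $G$-modules of highest weight $c$, and $\St_r=L(p^r-1)=\nabla(p^r-1)=T(p^r-1)$. The $r$th Frobenius kernel is $G_r$ and the $r$th Frobenius twist is $(-)^{(r)}$. We let $A$ be the Hopf algebra spanned by the divided powers $e^{(j)}$, $0\leq j<p^n$, of the positive root vector of $G$. Setting $u_i:=e^{(p^i)}$, we have
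\[A=k[u_0,\dots,u_m]/(u_0^p,\dots,u_m^p),\qquad u_i\text{ of weight }2p^i.\]
Complexes are cochain complexes. We identify the stable category $\stab(\calV)$ with the quotient of $D^b(\calV)$ by the perfect complexes \cite{Ri89}, so that $\Omega=[-1]$.

\section{Resolutions by tilting modules}

We first collect the facts we need about the category $\calT$ of tilting $G$-modules. They can be found in \cite{Do93}, \cite[Chapter II.E]{Ja03}, and \cite[Section 3]{BEO23}.

\begin{itemize}
\item[(T1)] The functor $K^b(\calT)\to D^b(\Rep G)$ is a monoidal equivalence. The module $\nabla(c)$ has a finite left resolution by tilting modules whose term in degree $0$ is $T(c)$.
\item[(T2)] Every $c\geq p^r-1$ is uniquely of the form $a+p^rb$ with $p^r-1\leq a\leq2p^r-2$ and $b\geq0$, and then $T(c)\cong T(a)\otimes T(b)^{(r)}$. As a $G_r$-module, $T(a)$ is the projective cover and injective hull of $L(2p^r-2-a)$.
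\item[(T3)] The direct sums of the $T(c)$ with $c\geq p^r-1$ form the thick tensor ideal $\calI_r$ generated by $\St_r$.
\end{itemize}

In particular, the modules in $\calI_n$ are free over $A$. The indecomposable modules in $\calI_m$ but not in $\calI_n$ are
\begin{equation}\label{eq:proj}
T(a)\otimes L(b)^{(m)},\qquad p^m-1\leq a\leq2p^m-2,\quad0\leq b\leq p-2.
\end{equation}
By (T2), this module has simple head and socle $L(2p^m-2-a+p^mb)$. Let $\calT_n$ be the quotient of $\calT$ by the morphisms which factor through $\calI_n$.

\begin{theorem}{\cite[Section 4]{BEO23}}\label{thm:BEO}
$\calV$ is a finite symmetric tensor category, and there is a fully faithful symmetric monoidal functor $F:\calT_n\to\calV$. The indecomposable projective objects of $\calV$ are the images of the modules \eqref{eq:proj}. There are two invertible objects in $\calV$ if $p$ is odd, and one if $p=2$.
\end{theorem}

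We also write $F$ for the monoidal exact functors $K^b(\calT_n)\to D^b(\calV)$ and $D^b(\Rep G)\simeq K^b(\calT)\to D^b(\calV)$.

\begin{lemma}\label{lem:small}
Let $\calT_<$ be the category of direct sums of the $T(c)$ with $c\leq p^n-2$. Then $\calT_<\to\calT_n$ is an equivalence of additive categories.
\end{lemma}
\begin{proof}
Only faithfulness needs proof. A morphism $T_1\to T_2$ in $\calT_<$ which factors through $\calI_n$ corresponds to a composite $k\to T\to T_1^*\otimes T_2$ with $T\in\calI_n$. Since $T$ is free over $A$, the image of $1$ in $T$ is obtained by applying $e^{(p^n-1)}$ to a vector of weight $-2(p^n-1)$. This weight does not occur in $T_1^*\otimes T_2$, so the composite is zero.
\end{proof}

The next lemma is essentially contained in \cite{BEO23}. We include a proof of the form we need.

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item If all weights of a $G$-module $M$ are less than $p^n$, then $M\otimes\St_m$ is tilting and $FM$ lies in $\calV$. In particular, $F$ is exact on such modules, and $F\nabla(c)\cong\Sym^cV$ for $c<p^n$.
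\item The object $g=F\nabla(p^n-2)$ satisfies $g\otimes g\cong\one$.
\item Every simple object of $\calV$ is isomorphic to $FL(c)$ for some $c\leq p^n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we may assume $M=L(c)$, as extensions of tilting modules split. Write $c=\sum_{i=0}^mc_ip^i$ in base $p$. Then
\[L(c)\otimes\St_m\cong\bigotimes_{i<m}\big(L(c_i)\otimes\St_1\big)^{(i)}\otimes L(c_m)^{(m)}.\]
Each $L(c_i)\otimes\St_1$ is a sum of modules $T(a)$ with $p-1\leq a\leq2p-2$, so the product is tilting by (T2). Tensoring with the nonzero object $F\St_m$ is exact and faithful, so $FM$ has cohomology only in degree $0$. The same computation shows that $FL(c)=0$ if $c_m=p-1$.

For (b), the composition factors of $\nabla(p^n-2)$ are $L(p-2)^{(i)}\otimes\St_{m-i}^{(i+1)}$ for $0\leq i\leq m$. Those with $i<m$ are killed by $F$, so $g\cong F(L(p-2)^{(m)})$. Now $L(p-2)^{\otimes2}\cong k\oplus T$ with $T\in\calI_1$, and $T^{(m)}\otimes\St_m\in\calI_n$ by (T2). Hence $g\otimes g\cong\one$.

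For (c), let $P$ be as in \eqref{eq:proj} and let $c\leq p^n-2$. By (a) and (T3), $P^*\otimes L(c)$ is tilting, so $\Hom_\calV(FP,FL(c))$ is a quotient of $\Hom_G(P,L(c))$. The modules \eqref{eq:proj} have distinct simple heads, so $FL(c)$ is simple or zero. Every projective object of $\calV$ is filtered by these objects, and the claim follows.
\end{proof}

The proof of the following proposition adapts the use of tensor powers of a resolution in \cite{BG23}.

\begin{prop}\label{prop:localization}
$F$ induces an equivalence $K^b(\calT_n)/\ker F\to D^b(\calV)$.
\end{prop}
\begin{proof}
Let $Q\in K^b(\calT_n)$ be the tensor square of the resolution of $\nabla(p^n-2)$ in (T1). It lies in nonpositive degrees, $FQ^0$ is projective, and $FQ\cong\one$ by Lemma \ref{lem:exact}(b). As $F$ is fully faithful on $\calT_n$, there is a chain map $Q\to\one$ which $F$ sends to a quasi-isomorphism. For $C\in K^b(\calT_n)$, we obtain maps $C_N:=Q^{\otimes N}\otimes C\to C$ with cone in $\ker F$. Given $r$, the terms of $FC_N$ in degrees at least $r$ are projective for all large $N$.

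Let $D\in K^b(\calT_n)$, and choose $r$ such that $D$ vanishes in degrees at most $r$. Morphisms from $C_N$ to $D$ agree with morphisms from its brutal truncation in degrees at least $r$, both in $K^b(\calT_n)$ and in $D^b(\calV)$. Therefore
\[\Hom_{K^b(\calT_n)}(C_N,D)\to\Hom_{D^b(\calV)}(FC_N,FD)\]
is bijective for large $N$. Since $C$ and $D$ were arbitrary, the induced functor on the Verdier quotient is full and faithful. Its essential image is a triangulated subcategory which contains the simple objects by Lemma \ref{lem:exact}(c), so it is all of $D^b(\calV)$.
\end{proof}

\section{Graded modules and their local cohomological data}

\textbf{Notation:} $\calS$ denotes the stable category of $\Z$-graded $A$-modules, viewed as a Verdier quotient of their bounded derived category. We call the grading the \textit{weight}, and write $M\tw w$ for $M$ with its weights raised by $w$. Restriction gives a monoidal exact functor $\Res:D^b(\Rep G)\to\calS$. For $y=(y_0,\dots,y_{m-1})\in k^m$, we set
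\[v(y):=u_m+\sum_{i<m}y_iu_i.\]
We say that $M$ is \textit{free at $y$} if it is free over $k[v(y)]\cong k[v]/(v^p)$. It has \textit{type $[a]$ at $y$} if it is the direct sum of a free $k[v(y)]$-module and one Jordan block of size $a<p$.

We use two results from the theory of $\pi$-points.

\begin{theorem}\label{thm:pi}
Let $B$ be $A$ or $A\otimes A$, and let $\xi\in\rad B\setminus\rad^2B$.
\begin{enumerate}
\item \cite[Proposition 3.2]{FP07} A tensor product of two $B$-modules is free over $k[\xi]$ if and only if one of the factors is.
\item \cite[Theorem 4.10]{FPS07} Suppose that all Jordan blocks of $\xi$ on a $B$-module have size $p$, except for one of size $1$. Then the same holds for every $\xi'\in\xi+\rad^2B$.
\end{enumerate}
\end{theorem}

The cited theorem applies in (b) because $\xi$ and $\xi'$ define equivalent $\pi$-points, and the stated Jordan type is maximal for its dimension.

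\begin{definition}
Let $\calN\subseteq\calS$ consist of the modules which are free at $0$, and let $\calZ\subseteq\calS$ consist of those which are free at every $y\neq0$. These are thick tensor ideals by Theorem \ref{thm:pi}(a). We set $\calD:=\calS/\calN$ and $\calU:=\calS/\calZ$.
\end{definition}

The set of $y$ at which a graded module is free is open. It is also stable under the action of $k^\times$ which scales $y_i$ with the positive weight $2p^m-2p^i$. Hence a module in $\calN$ is free at every $y$. In particular, $\calN\subseteq\calZ$, and restriction to $k[v(y)]$ defines an exact functor $y^*$ from $\calD$ to the stable category of $k[v]/(v^p)$.

\begin{construction}
Tensoring the periodic resolutions of $k$ over the algebras $k[u_i]/(u_i^p)$ shows that $\Ext^*_A(k,M)$ is the cohomology of
\[M\otimes\Lambda(\lambda_0,\dots,\lambda_m)\otimes k[x_0,\dots,x_m],\qquad d=\sum_{i=0}^m\big(u_i\lambda_i+u_i^{p-1}x_i\partial_i\big).\]
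Here $\lambda_i$ has degree $1$ and weight $-2p^i$, $x_i$ has degree $2$ and weight $-2p^{i+1}$, and $\partial_i=\partial/\partial\lambda_i$. Let $K(M)$ be the result of inverting $x:=x_m$, and let
\[E(M):=H^*(K(M))=\Ext_A^*(k,M)[x^{-1}].\]
We write $E^j(M)_w$ for the part of degree $j$ and weight $w$. The terms of $K(M)$ are free of finite rank over $R:=k[t_0,\dots,t_{m-1}]$, where $t_i:=x_i/x$ has degree $0$ and weight $2p^n-2p^{i+1}>0$. The Yoneda product makes $E(M)$ a module over
\[E(k)=\begin{cases}R[x^{\pm1}]\otimes\Lambda(\lambda_0,\dots,\lambda_m)&\text{if $p$ is odd,}\\ k[\lambda_0,\dots,\lambda_{m-1},\lambda_m^{\pm1}],\text{ with }\lambda_i^2=x_i,&\text{if $p=2$.}\end{cases}\]

Next, let $R':=k[y_0,\dots,y_{m-1}]$, with $y_i$ of weight $2p^m-2p^i$. It is a free $R$-module via $t_i=y_i^p$. Set $y_m:=1$ and $v:=\sum_{i=0}^my_iu_i$, and let $\TT(M)$ be the Tate complex of $v$:
\[\TT(M):=M\otimes\Lambda(\mu_m)\otimes R'[x^{\pm1}],\qquad d=v\mu_m+v^{p-1}x\,\partial/\partial\mu_m,\]
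where $\mu_m$ has the degree and weight of $\lambda_m$. Thus $H^0(\TT(M))=\ker v/\im v^{p-1}$, computed on $M\otimes R'$. Both $K$ and $\TT$ are exact in $M$, and they extend to bounded complexes by totalization.
\end{construction}

\begin{lemma}\label{lem:change}
$R'\otimes_RK(M)$ is naturally isomorphic to $M\otimes\Lambda(\mu_0,\dots,\mu_m)\otimes R'[x^{\pm1}]$ with differential
\[\sum_{i<m}u_i\mu_i+v\mu_m+v^{p-1}x\,\partial/\partial\mu_m,\]
where $\mu_i$ has the degree and weight of $\lambda_i$. The isomorphism is the identity on $M\otimes1\otimes R'[x^{\pm1}]$.
\end{lemma}
\begin{proof}
In the polynomial ring $R'[u_0,\dots,u_m]$, set $b_i:=y_i^pu_i^{p-1}$ and $b_i':=y_iv^{p-1}$. The differential of $R'\otimes_RK(M)$ is $\sum_i(u_i\lambda_i+xb_i\partial_i)$. We have $\sum_iu_ib_i=v^p=\sum_iu_ib_i'$. As the $u_i$ form a regular sequence, $b'$ is obtained from $b$ by finitely many homogeneous changes of the form $b_i\mapsto b_i+cu_j$, $b_j\mapsto b_j-cu_i$. Such a change is effected by conjugation with $1+xc\partial_i\partial_j$. We may therefore replace $b$ by $b'$.

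Now set $\mu_i:=\lambda_i-y_i\lambda_m$ for $i<m$ and $\mu_m:=\lambda_m$. Then $\sum_iu_i\lambda_i=\sum_{i<m}u_i\mu_i+v\mu_m$ and $\sum_iy_i\partial_i=\partial/\partial\mu_m$.
\end{proof}

\begin{remark}\label{rmk:filtration}
\begin{enumerate}
\item Filter $R'\otimes_RK(M)$ by the powers of the ideal $(\mu_0,\dots,\mu_{m-1})$. The subquotients are sums of copies of $\TT(M)$, up to shifts of degree and weight. The top quotient gives a natural $R[x^{\pm1}]$-linear chain map $\rho:K(M)\to\TT(M)$, with $\rho(1)=1$ when $M=k$.
\item Suppose the Jordan type of $v(y)$ on $M$ is constant on the closed points of an open set $O\subseteq\Spec R'$. Over $O$, the kernels and images of the powers of $v$ are subbundles. So the cohomology sheaves of $\TT(M)$ are vector bundles, whose formation commutes with passage to fibers. If $M$ is free at every point of $O$, then $\TT(M)$ is exact over $O$, and by (a), so is $R'\otimes_RK(M)$.
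\item By (b) and faithful flatness, $K(M)$ and $\TT(M)$ are acyclic for $M\in\calN$. Thus $E$, $H^*\TT$, and $\rho$ are defined on $\calD$. Their restrictions to the complement of the origin are defined on $\calU$.
\end{enumerate}
\end{remark}

\begin{prop}\label{prop:hom}
There is a natural isomorphism $E^j(M)_w\cong\Hom_\calD(k\tw w,M[j])$. For fixed $M$ and $w$, this space is zero for $j\ll0$. In $\calD$ we have $k[2]\cong k\tw{-2p^n}$, and if $p=2$, then $k[1]\cong k\tw{-p^n}$.
\end{prop}
\begin{proof}
The class $x:k\tw{-2p^n}\to k[2]$ restricts to the periodicity class of $k[u_m]/(u_m^p)$, so it is invertible in $\calD$. The same holds for $\lambda_m$ if $p=2$. This gives the last statement, and a natural map $E^j(M)_w\to\Hom_\calD(k\tw w,M[j])$. The map $f\mapsto E(f)(1)$ is a left inverse. Every morphism $k\tw w\to M[j]$ in $\calD$ has the form $s^{-1}f'$, where $f'$ is a morphism of the derived category and $s$ is invertible in $\calD$. Since $f'$ is in the image of our map, so is $s^{-1}f'$, by naturality. Finally, $R$ has nonnegative weights and $x^{-1}$ has positive weight, so $K(M)^j_w=0$ for $j\ll0$.
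\end{proof}

By naturality, if $f\in E^0(M)$ is homogeneous, then $y^*(f)$ is the value $\rho(f)(y)$ in the Tate cohomology of $v(y)$ on $M$. Similarly, $\rho(fa)=\rho(f)\rho(a)$ for $a\in E^0(k)$.

\section{The comparison functor}

Since the modules in $\calI_n$ are free over $A$, restriction gives a monoidal additive functor $\calT_n\to\calD$.

\begin{lemma}\label{lem:homproj}
Let $P\in\calI_m$ and $T\in\calT$. Then $\Hom_{\calT_n}(P,T)\to\Hom_\calD(P,T)$ is bijective, and $\Hom_\calD(P,T[j])=0$ for $j\neq0$.
\end{lemma}
\begin{proof}
By rigidity and (T3), it is enough to treat morphisms from $k$ to a module $P=T(a)\otimes L(b)^{(m)}$ as in \eqref{eq:proj}. By Lemma \ref{lem:small} and the description of the socle, $\Hom_{\calT_n}(k,P)$ is one-dimensional if $(a,b)=(2p^m-2,0)$, and zero otherwise. We compare this with $E^*(P)_0$.

Let $A'\subseteq A$ be generated by $u_0,\dots,u_{m-1}$. It acts freely on $T(a)$ and trivially on $L(b)^{(m)}$. Hence $E(P)$ is the Tate cohomology of $u_m$ on $T(a)^{A'}\otimes L(b)^{(m)}$, where $u_m$ acts as $u_m\otimes1+1\otimes u_m$. The weights of a free $A'$-module of rank one span an interval of length $2p^m-2$. So the weights of $T(a)^{A'}$ lie in $[2p^m-2-a,\,a]\subseteq[0,2p^m-2]$. Only weights divisible by $p^m$ can contribute to $E^*(P)_0$. These are $\nu p^m$ with $\nu\in\{0,1\}$, and $u_m$ kills the vectors of these weights.

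Each such vector gives a Jordan block of size $b+1<p$. Its Tate cohomology has weight $(\nu+b-2ps)p^m$ in degree $2s$, and weight $(\nu-b-2-2ps)p^m$ in degree $2s+1$. As $0\leq b\leq p-2$, weight zero occurs only in degree $0$, and only if $\nu=b=0$. Finally, the weight $0$ occurs in $T(a)^{A'}$ only if $a=2p^m-2$. It then occurs once, because the lowest weight space of $T(a)$ is a line, and it is spanned by the $G$-invariant vector.
\end{proof}

\begin{theorem}\label{thm:compare}
There is a fully faithful exact functor $\Phi:D^b(\calV)\to\calD$ such that $\Phi FC\cong\Res C$ for every $C\in D^b(\Rep G)$. For all $X,Y\in D^b(\calV)$, we have $\Phi(X\otimes Y)\cong\Phi X\otimes\Phi Y$ and $\Phi(X^*)\cong(\Phi X)^*$.
\end{theorem}
\begin{proof}
Identify $K^b(\calT_n)$ with $K^b(\calT_<)$ by Lemma \ref{lem:small}, so that $\Res$ is defined on it. Suppose $C\in K^b(\calT_<)$ satisfies $FC=0$. Then $F(C\otimes\St_m)$ is a bounded acyclic complex of projective objects, so $C\otimes\St_m$ is contractible over $\calT_n$. Hence the minimal complex of $C\otimes\St_m$ over $\calT$ has all its terms in $\calI_n$, and $\Res C\otimes\St_m=0$ in $\calS$. Since $u_m$ acts as zero on $\St_m$, Theorem \ref{thm:pi}(a) gives $\Res C\in\calN$. By Proposition \ref{prop:localization}, we obtain an exact functor $\Phi$ with $\Phi F\cong\Res$ on $K^b(\calT_<)$.

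The tilting modules generate $D^b(\calV)$. So Lemma \ref{lem:homproj} shows that $\Phi$ is bijective on $\Hom(X,Y)$ when $X$ is perfect. Now fix $X\in\calV$ and $Y\in D^b(\calV)$. For each $N\geq1$, a truncated projective resolution gives a triangle $P_N\to X\to(\Omega^NX)[N]\to P_N[1]$ with $P_N$ perfect. For large $N$ and all $Z\in\calV$, we have
\[\Hom(Z[N],Y)=0=\Hom_\calD(\Phi Z[N],\Phi Y).\]
Indeed, it suffices to check this for the finitely many simple objects $Z$, where the second equality follows from rigidity and Proposition \ref{prop:hom}. Hence $\Phi$ is bijective on $\Hom(X,Y)$, and therefore fully faithful.

In particular, $\Hom_\calD(T,T'[j])=0$ for all tilting modules $T,T'$ and all $j<0$. Let $C\in K^b(\calT)$, and let $\overline C\in K^b(\calT_<)$ correspond to its image in $K^b(\calT_n)$. The objects $\Res C$ and $\Res\overline C$ are convolutions of isomorphic complexes over the triangulated category $\calD$. When there are no morphisms of negative degree between the terms of a bounded complex, all its convolutions are isomorphic \cite[Lemma 1.5]{Or97}. Thus $\Res C\cong\Res\overline C\cong\Phi FC$. The last statement follows, because $F$ is essentially surjective and both $F$ and $\Res$ are monoidal on $D^b(\Rep G)$.
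\end{proof}

We will use the last two isomorphisms only on objects.

\begin{corollary}\label{cor:perfect}
An object $Y\in D^b(\calV)$ is perfect if and only if $\Phi Y\in\calZ$. In particular, $\Phi$ induces a functor $\stab(\calV)\to\calU$.
\end{corollary}
\begin{proof}
The module $\St_m$ is free over the subalgebra generated by $u_0,\dots,u_{m-1}$ and is killed by $u_m$, so it lies in $\calZ$. By (T3), so does $\Phi Y$ for every perfect $Y$.

Conversely, suppose $\Phi Y\in\calZ$ and let $Z\in\calV$ be simple. Then $N:=(\Phi Z)^*\otimes\Phi Y$ lies in $\calZ$. By Remark \ref{rmk:filtration}(b), the finitely generated $R$-modules $E^0(N)$ and $E^1(N)$ are supported at the origin, so they are finite-dimensional. Since $x$ has nonzero weight, $\Hom(Z,Y[j])=E^j(N)_0$ vanishes for $j\gg0$. So $Y$ has a bounded injective resolution. Injective objects of $\calV$ are projective, so $Y$ is perfect.
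\end{proof}

\section{A local criterion for stable triviality}

\textbf{Notation:} In this section, $n\geq3$, so that $m\geq2$. Let $U$ and $U'$ be the complements of the origin in $\Spec R$ and $\Spec R'$. We have $\Gamma(U',\calO)=R'$. We write $\calE(M)$ for the sheaf on $U$ associated with $E(M)$.

Consider a finitely generated graded module over a positively graded polynomial ring, and suppose it is locally free of rank one away from the origin. Its double dual is free of rank one. So the associated line bundle has a nowhere vanishing homogeneous section. If there are at least two variables, this section is unique up to a scalar.

\begin{definition}
We say that $M\in\calD$ has \textit{degree $w$} if it has type $[1]$ at every $y\neq0$, and the line bundle $\calL(M):=H^0(\TT(M))|_{U'}$ has a nowhere vanishing section of weight $w$.
\end{definition}

Every module of type $[1]$ at all $y\neq0$ has a unique degree, and this depends only on its isomorphism class in $\calU$. For example, $k\tw w$ has degree $w$. For $J\subseteq\{0,\dots,m\}$, we set $\sigma(J):=\sum_{i\in J}p^i$, and write $\lambda_J$ and $\mu_J$ for the corresponding monomials.

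\begin{prop}\label{prop:local}
Suppose $M$ has degree $w$. For every $y\neq0$, there is a homogeneous $f\in E^0(M)$ with $\rho(f)(y)\neq0$. Such an $f$ is a basis of the $\calE(k)$-module $\calE(M)$ near the image of $y$ in $U$.
\end{prop}
\begin{proof}
Let $e$ be a homogeneous generator of $\calL(M)$. As $M$ has type $[1]$, the natural map $\ker v/\im v^{p-1}\to\ker v^{p-1}/\im v$ is an isomorphism over $U'$. The filtration of Remark \ref{rmk:filtration}(a) therefore gives a spectral sequence of sheaves on $U'$ whose first page is free over $\calO[x^{\pm1}]$, with basis the elements $e\mu_J$. We claim that all its differentials vanish.

The first differential is induced by $\sum_{i<m}u_i\mu_i$. Each $u_i$ acts nilpotently on the cohomology sheaves of $\TT(M)$. These are line bundles on a reduced scheme, so $u_i$ acts as zero.

Let $r\geq2$, and assume that the earlier differentials vanish. Let $\varphi\in R'$ be the coefficient of $e\mu_{J'}x^s$ in $d_r(e\mu_J)$. Then $J'$ has $r$ more elements below $m$ than $J$ has, and $|J'|+2s=|J|+1$. In particular, $s\leq0$. The weight of $\varphi$ is
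\[2\big(\sigma(J')-\sigma(J)+sp^n\big).\]
If $s<0$, this is negative, because $\sigma(J')<p^n$. If $s=0$, then $m\in J$ and $m\notin J'$, so $\sigma(J')<p^m\leq\sigma(J)$ and the weight is again negative. Hence $\varphi=0$, which proves the claim.

It follows that $R'\otimes_RE^0(M)\to\calL(M)$ is a surjection of sheaves on $U'$, and so $f$ exists. View $f$ as a morphism in $\calD$ from a weight shift of $k$ to $M$. At each $y'\neq0$ with $\rho(f)(y')\neq0$, the morphism $(y')^*(f)$ is an isomorphism, so the cone of $f$ is free at $y'$. The last statement now follows from Remark \ref{rmk:filtration}(b).
\end{proof}

We now pass from local generators to a global one. Let $\HH^j(M)$ be the hypercohomology of $K(M)$ on $U$, computed with the \v Cech complex of $t_0,\dots,t_{m-1}$. Let $\Gamma^j(M)$ be its local hypercohomology at the origin. These are cohomological functors on $\calD$, and there are exact sequences
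\begin{equation}\label{eq:local}
E^j(M)\to\HH^j(M)\to\Gamma^{j+1}(M).
\end{equation}
The map $\rho$ extends to $\HH^0(M)\to\Gamma(U,\calE^0(M))\to\Gamma(U',\calL(M))$.

\begin{prop}\label{prop:global}
If $M$ has degree $w$, there exists $\xi\in\HH^0(M)_w$ such that $\rho(\xi)$ vanishes nowhere on $U'$.
\end{prop}
\begin{proof}
Write $\calE=\calE(M)$, and let $\frakn$ be the nilradical of $E(k)$. The degree zero part of $E(k)/\frakn$ is a polynomial ring in $m$ variables: it is $R$ if $p$ is odd, and it is generated by the $\lambda_i/\lambda_m$ if $p=2$. By Proposition \ref{prop:local}, $(\calE/\calE\frakn)^0$ is a line bundle on the complement of the origin in its spectrum. Let $e$ be a homogeneous generator, of weight $w'$. For odd $p$, the quotient $\calE\frakn^r/\calE\frakn^{r+1}$ is free over $\calO_U[x^{\pm1}]$ on the $e\lambda_J$ with $|J|=r$. For $p=2$, we have $\frakn=0$, and $\calE$ is free on all the $e\lambda_J$. In both cases, $\calE$ and $\calE\frakn$ are iterated extensions of sheaves $\calO_U[x^{\pm1}]e\lambda_J$.

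The only higher cohomology of $\calO_U$ is $H^{m-1}(U,\calO_U)$. Its weights are at most the weight of $(t_0\cdots t_{m-1})^{-1}$, which is $-2mp^n+2\sum_{i=1}^mp^i$. Consider a class in $H^{m-1}(U,\calO_U)\,e\lambda_Jx^s$ of total degree $1$, so that $m-1+|J|+2s=1$. Its weight exceeds $w'$ by at most
\[-2mp^n+2\sum_{i=1}^mp^i+(m-2)p^n+\sum_{i\in J}(p^n-2p^i).\]
This is largest for $J=\{0,\dots,m\}$, where it equals $-p^n-2<0$. Therefore
\[H^1\big(U,(\calE\frakn)^0\big)_{w'}=0\qquad\text{and}\qquad H^r(U,\calE^{1-r})_{w'}=0\quad\text{for all }r\geq2.\]
By the first equality, $e$ lifts to a section of $\calE^0$ of weight $w'$. By the second, this section survives in the hypercohomology spectral sequence, so it comes from a class $\xi\in\HH^0(M)_{w'}$.

Locally on $U$, the section is $fa$, with $f$ as in Proposition \ref{prop:local} and $a$ a section of $\calE^0(k)$. The element $a$ is a unit modulo $\frakn$, hence a unit. So $\rho(\xi)=\rho(f)\rho(a)$ vanishes nowhere. By the uniqueness of the degree, $w'=w$.
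\end{proof}

\begin{theorem}\label{thm:criterion}
Let $n\geq3$ and $Y\in D^b(\calV)$. The following are equivalent:
\begin{enumerate}
\item $Y\cong\one$ in $\stab(\calV)$.
\item $\Phi Y\cong k$ in $\calU$.
\item $\Phi Y$ has degree $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:perfect} shows that (a) implies (b), and (b) clearly implies (c). Suppose that (c) holds.

For any graded module $M$, the complex $K(M)$ is free over $R$. Hence $\Gamma^j(M)=H^{j-m}(I\otimes_RK(M))$, where $I$ is the top local cohomology module of $R$. Since $I$ and $x$ have negative weights, $\Gamma^j(M)_0=0$ for $j\gg0$. Applying this to the finitely many simple objects, we find an $N$ such that $\Gamma^{N+1}(\Phi Z)_0=0$ for every $Z\in\calV$.

Every object of $\stab(\calV)$ is isomorphic to an object of $\calV$. So we may replace $Y$ by a stably isomorphic object $Z[N]$ with $Z\in\calV$, and this preserves (c). Then $\Gamma^1(\Phi Y)_0=0$. By \eqref{eq:local} and Proposition \ref{prop:global}, there is an $f\in E^0(\Phi Y)_0$ such that $\rho(f)$ vanishes nowhere on $U'$. By Proposition \ref{prop:hom} and Theorem \ref{thm:compare}, $f$ is the image of a morphism $f':\one\to Y$. For every $y\neq0$, the morphism $y^*(f)$ is an isomorphism, so the cone of $f$ lies in $\calZ$. By Corollary \ref{cor:perfect}, the cone of $f'$ is perfect.
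\end{proof}

\section{The classification of endotrivial objects}

It remains to decide which Jordan types and degrees occur. The first lemma is a pointwise form of the criterion in \cite{CFP08}.

\begin{lemma}\label{lem:type}
Let $n\geq2$ and let $X\in\calV$ be endotrivial. Then one of $\Phi X$ and $\Phi(\Omega X)$ has type $[1]$ at every $y\neq0$.
\end{lemma}
\begin{proof}
Let $M$ be a module representing $\Phi X$. Then $M\otimes M^*\cong k$ in $\calU$. Fix $y\neq0$, write $v=v(y)$, and view $M\otimes M^*$ as an $A\otimes A$-module. The element $\Delta(v)$ acts on it with a single non-free Jordan block, of size $1$. Since $\Delta(v)\equiv v\otimes1+1\otimes v$ modulo $\rad^2(A\otimes A)$, the same holds for $v\otimes1+1\otimes v$, by Theorem \ref{thm:pi}(b).

For the latter operator, the tensor product of blocks of sizes $a,b<p$ has $\min(a,b,p-a,p-b)$ non-free blocks. So $M$ has type $[1]$ or $[p-1]$ at $y$. The type is determined by $\dim M$ modulo $p$, so it is independent of $y$. Finally, $\Omega$ interchanges the two types.
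\end{proof}

For a graded vector space $M$, we write $\ch M=\sum_w(\dim M_w)q^w$.

\begin{lemma}\label{lem:divisible}
Let $n\geq3$ and $Y\in D^b(\calV)$. If $\Phi Y$ has degree $w$, then $p^m$ divides $w$.
\end{lemma}
\begin{proof}
Write $Y\cong FC$ with $C\in D^b(\Rep G)$, and let $M$ be a module isomorphic to $\Res C$ in $\calS$. By Theorem \ref{thm:compare}, $M$ has degree $w$. Set $c:=1+p+\dots+p^{m-1}$ and
\[\Sigma:=\F_p[q^{\pm1}]/(q^2-1)^c.\]
As $m\geq2$, we have $p^{m-1}<c\leq p^m$, so $q^2$ has order exactly $p^m$ in $\Sigma$. Modulo $p$, we have $\ch A=(q^2-1)^{p^n-1}$, so $\ch M=\ch C$ in $\Sigma$. Characters of $G$-modules are symmetric, so this element is fixed by the involution $q\mapsto q^{-1}$ of $\Sigma$. It therefore suffices to prove that $\ch M=q^w$ in $\Sigma$, since then $q^{2w}=1$.

For a finitely generated graded $R'$-module $N$, define
\[\chi(N):=\ch N\cdot\prod_{i<m}\big(1-q^{2p^m-2p^i}\big)\in\Z[q^{\pm1}].\]
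Modulo $p$, the $i$th factor is divisible by $(q^2-1)^{p^i}$. So $\chi(N)=0$ in $\Sigma$ whenever $N$ has finite length.

Let $N=M\otimes R'$, so that $\chi(N)=\ch M$, and filter $N$ by the kernels of the powers of $v$. The map $v^j$ has weight $2jp^m$, and it identifies $\ker v^{j+1}/\ker v^j$ with $\ker v\cap\im v^j$. For $1\leq j\leq p-1$, this last module agrees with its submodule $\im v^{p-1}$ over $U'$, because $M$ has type $[1]$. Since $q^{2p^m}=1$, we obtain in $\Sigma$
\[\ch M=\chi(\ker v)+(p-1)\chi(\im v^{p-1})=\chi(\ker v/\im v^{p-1}).\]
The map from $\ker v/\im v^{p-1}$ to its double dual $R'\tw w$ has kernel and cokernel of finite length. Hence $\ch M=q^w$.
\end{proof}

\begin{construction}\label{con:generators}
Let $n\geq2$. Multiplication by a highest weight vector of the natural module gives an exact sequence of graded $A$-modules
\[0\to\nabla(p^r-2)\to\St_r\tw{-1}\to k\tw{-p^r}\to0\]
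for each $r\geq1$. Its middle term is free if $r\geq n$, and lies in $\calZ$ if $r=m$. Recall that $S=F\nabla(p^m-2)$ and $g=F\nabla(p^n-2)$. By Theorem \ref{thm:compare},
\begin{equation}\label{eq:generators}
\Phi(S[1])\cong k\tw{-p^m}\ \text{ in }\calU,\qquad\Phi(g[1])\cong k\tw{-p^n}\ \text{ in }\calD.
\end{equation}
The second isomorphism also holds for $n=1$.
\end{construction}

\begin{theorem}\label{thm:main}
Let $n\geq3$. Then $S$ and $\Theta=g\otimes\Omega(S^*)$ are endotrivial, and $p[\Theta]=[\Omega\one]$. The class $[\Theta]$ has infinite order, and $T(\calV)=\langle[\Theta]\rangle\times\langle[g]\rangle$. The class $[g]$ has order $2$ if $p$ is odd, and is trivial if $p=2$.
\end{theorem}
\begin{proof}
By \eqref{eq:generators}, $\Phi(S\otimes S^*)\cong k$ in $\calU$. So $S$ is endotrivial by Theorem \ref{thm:criterion}, and hence so is $\Theta$. The same theorem shows that two classes in $T(\calV)$ are equal if their images in $\calU$ are isomorphic. Set
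\[\omega:=[\Omega\one],\qquad z:=[S]-\omega.\]
The image of $az+b\omega$ in $\calU$ is $k\tw{-ap^m}[-b]$. In particular, $[g]=pz+\omega$.

Let $X$ be endotrivial. By Lemma \ref{lem:type}, after replacing $X$ by $\Omega X$ if necessary, $\Phi X$ has a degree. By Lemma \ref{lem:divisible}, this degree is $ap^m$ for some $a\in\Z$. Then the image of $[X]+az$ has degree $0$, so $[X]+az=0$ by Theorem \ref{thm:criterion}. Thus $z$ and $\omega$ generate $T(\calV)$.

The object $k\tw{-ap^m}[-b]$ has type $[1]$ exactly when $b$ is even or $p=2$. In that case, it is isomorphic to $k\tw{bp^n-ap^m}$ by Proposition \ref{prop:hom}, so it has degree $0$ exactly when $a=pb$. Hence the relations between $z$ and $\omega$ are generated by $2(pz+\omega)$ if $p$ is odd, and by $2z+\omega$ if $p=2$. This shows that $T(\calV)=\langle z\rangle\times\langle[g]\rangle$, where $z$ has infinite order and $[g]$ has the stated order. Finally, $[\Theta]=[g]-z$, and $p[\Theta]=(p-1)[g]+\omega=\omega$.
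\end{proof}

\begin{example}
In $\Ver_8$, the group $T(\calV)$ is generated by $S=\Sym^2V$, and $2[S]=[\Omega\one]$. One can compare this with Frobenius--Perron dimensions. The object $S$ has dimension $1+\sqrt2$, and the projective cover $FT(6)$ of $\one$ has dimension $4+2\sqrt2$. So $S\otimes S$ and $\Omega\one$ both have dimension $3+2\sqrt2$, and they are isomorphic without any projective summand.
\end{example}

\section{The case of $n=2$}

For $n=2$, the complement of the origin is a single $k^\times$-orbit, and the unit is periodic. The degree is no longer unique, but the arguments are shorter.

\begin{theorem}\label{thm:n2}
The group $T(\Ver_4)$ is trivial. If $p$ is odd and $n=2$, then $S$ is endotrivial, $p[\Theta]=[\Omega\one]$, and $T(\calV)=\langle[\Omega\one]\rangle\times\langle[S]\rangle$, where the factors have orders $2(p-1)$ and $2$. Moreover, $[g]\notin\langle[\Omega\one]\rangle$.
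\end{theorem}
\begin{proof}
Suppose $p=2$. The endomorphism algebra of the projective generator $T(1)\oplus T(2)$ is $k\times k[\epsilon]/(\epsilon^2)$. So $\one$ is the only non-projective indecomposable object of $\Ver_4$.

Now let $p$ be odd, and write $t=t_0$. We first show that (a) and (b) of Theorem \ref{thm:criterion} remain equivalent. The element $\tau:=t^px^{p-1}$ has degree $2(p-1)$ and weight $0$, and $\rho(\tau)$ vanishes only at the origin. By Theorem \ref{thm:compare} and Corollary \ref{cor:perfect}, it gives a stable isomorphism $\one\cong\one[2(p-1)]$. Suppose $\Phi Y\cong k$ in $\calU$, and let $e\in E^0(\Phi Y)[t^{-1}]$ correspond to $1$. For large $N$, the element $\tau^Ne$ comes from $E(\Phi Y)$. In the same way, it gives a stable isomorphism $\one\cong Y[2(p-1)N]$, and so $Y\cong\one$.

As in the proof of Theorem \ref{thm:main}, it follows that $S$ is endotrivial and that classes in $T(\calV)$ are determined by their images in $\calU$. With $z$ and $\omega$ as before, we again have $[g]=pz+\omega$ and $p[\Theta]=\omega$.

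Let $X\cong FC$ be endotrivial, and let $M$ represent $\Res C$ in $\calS$. By Lemma \ref{lem:type}, we may assume that $M$ has type $[1]$ at every $y\neq0$. The spectral sequence in the proof of Proposition \ref{prop:local} now has only a first differential, and this vanishes as before. So there is a homogeneous $f\in E^0(M)$ such that $\rho(f)$ is nonzero at one, and hence every, $y\neq0$. Thus $M\cong k\tw w$ in $\calU$ for some $w$, and $\ch M-q^w$ is an integer combination of characters of modules in $\calZ$.

An indecomposable graded module in $\calZ$ is indecomposable as an ungraded module \cite{GG82}, so its projective rank variety is connected \cite{Ca84}. This variety is contained in the set of two coordinate points of $\mathbb P^1$. So the module is free over $k[u_0]$ or over $k[u_1]$, and its character vanishes in $\F_p[q^{\pm1}]/(q^2-1)^{p-1}$. In this ring $q^2$ has order $p$, and the symmetry of $\ch C$ gives $p\mid w$. Hence $z$ and $\omega$ generate $T(\calV)$.

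Finally, $k\tw{-ap}[-b]\cong k$ in $\calU$ if and only if $E(k)[t^{-1}]$ has a unit of degree $b$ and weight $-ap$. Up to scalars and nilpotents, the homogeneous units are the monomials in $x^{\pm1}$ and $t^{\pm1}$. So the relations are generated by $2pz+2\omega$ and $2(p-1)z$. In terms of $[S]=z+\omega$, they are generated by $2[S]$ and $2(p-1)\omega$. Since $[g]=p[S]-(p-1)\omega$, the last claim follows.
\end{proof}

\section{h-marks for invertible complexes of tilting modules}

Let $n\geq2$. For $1\leq i\leq n$, let $F_i:K^b(\calT_n)\to K^b(\calT_i)\to D^b(\Ver_{p^i})$ be the natural monoidal functor, and write $g_i$ for the object $g$ of $\Ver_{p^i}$. The functors $F_i$ take the place of the Brauer constructions in \cite{Mi24}. The next lemma follows the splitting argument used for $p$-permutation complexes in \cite{Mi24} and \cite{MiRel}.

\begin{lemma}\label{lem:split}
Let $C\in K^b(\calT_n)$. If each $F_iC$ has cohomology only in degree $0$, then $C$ is isomorphic to an object of $\calT_n$. If each $F_iC$ is zero, then $C=0$.
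\end{lemma}
\begin{proof}
We may assume that $C$ is minimal, and then so is its image over each $\calT_i$. We show by induction on $i$ that the terms of $C$ in nonzero degrees lie in $\calI_i$. This is clear for $i=0$. If it holds for $i-1$, then the terms of $F_iC$ in nonzero degrees are projective and injective. If one of them were nonzero, exactness would split a contractible summand off one end of the complex, contrary to minimality. This proves the first statement, and the second follows because $F$ is faithful on $\calT_n$.
\end{proof}

\begin{definition}
Let $C\in K^b(\calT_n)$ be invertible. By the K\"unneth formula, there is a unique integer $h_i(C)$ such that $F_iC\cong J[h_i(C)]$ for an invertible object $J$ of $\Ver_{p^i}$. We call $h_1(C),\dots,h_n(C)$ the \textit{h-marks} of $C$.
\end{definition}

\begin{theorem}\label{thm:complexes}
Let $n\geq2$, and let $W_n\in K^b(\calT_n)$ be a tilting resolution of $\nabla(p^n-2)$. Then $\Pic(K^b(\calT_n))$ is free abelian with basis $\one[1]$ and $W_n$, and $h_i(W_n)=p^{n-i}-1$. An invertible complex is determined by its h-marks.
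\end{theorem}
\begin{proof}
We apply Theorem \ref{thm:compare} and Construction \ref{con:generators} to $\Ver_{p^i}$. The objects $F_iW_n[1]$ and $(g_i[1])^{\otimes p^{n-i}}$ both have image $k\tw{-p^n}$, so they are isomorphic. Hence every $F_i$ kills the cone of the coevaluation $\one\to W_n\otimes W_n^*$. By Lemma \ref{lem:split}, $W_n$ is invertible, and its h-marks are as stated. In particular, $\one[1]$ and $W_n$ are independent.

Suppose that all h-marks of an invertible complex $C$ vanish. By Lemma \ref{lem:split}, $C$ is an invertible object of $\calT_n$, so $C\cong T(c)$ for some $c$. As $F_1C\neq0$, we have $c\leq p-2$. The module $T(c)\otimes T(c)^*$ has $T(2c)$ as a summand, and this is nonzero in $\calT_n$. So $c=0$, which proves the last statement.

Next, suppose that $C$ is invertible and becomes trivial in $K^b(\calT_{n-1})$. The terms of its minimal complex then consist of one copy of $\one$ in degree $0$ together with objects of $\calI_{n-1}$. Writing $F_nC\cong J[h_n(C)]$, we obtain
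\begin{equation}\label{eq:kernel}
[J]=h_n(C)\,[\Omega\one]\quad\text{in }T(\Ver_{p^n}).
\end{equation}

We prove that $\one[1]$ and $W_n$ generate by induction on $n$. Let $n=2$. Since $F_1W_2\cong g_1[p-1]$, we may multiply a given invertible complex $C$ by the two generators so that $F_1C\cong\one$. If $p=2$, the h-marks of $C$ are then a multiple of $(0,-1)$, the h-marks of $W_2[-1]$. If $p$ is odd, then \eqref{eq:kernel} and Theorem \ref{thm:n2} show that $2(p-1)$ divides $h_2(C)$. So the h-marks of $C$ are a multiple of those of $W_2^{\otimes2}[-2(p-1)]$. In both cases, $C$ lies in the subgroup generated by $\one[1]$ and $W_2$.

Let $n\geq3$. In \eqref{eq:kernel}, the class $[J]$ has finite order, while $[\Omega\one]$ has infinite order by Theorem \ref{thm:main}. So $h_n(C)=0$ there, and $\Pic(K^b(\calT_n))\to\Pic(K^b(\calT_{n-1}))$ is injective. By comparing h-marks, we see that this map sends $W_n$ to $W_{n-1}^{\otimes p}[p-1]$. By induction, it sends any invertible $C$ to a shift of $W_{n-1}^{\otimes a}$ for some $a\in\Z$. Then $C^{\otimes p}$ is a shift of $W_n^{\otimes a}$, and therefore
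\[p\big(h_{n-1}(C)-h_n(C)\big)=a(p-1).\]
So $p$ divides $a$, and by injectivity, $C$ is a shift of $W_n^{\otimes a/p}$.
\end{proof}

\begin{corollary}
Let $n\geq2$. Integers $h_1,\dots,h_n$ are the h-marks of an invertible object of $K^b(\calT_n)$ if and only if $p-1$ divides $h_{n-1}-h_n$ and
\[h_{i-1}-h_i=p\,(h_i-h_{i+1})\qquad\text{for }1<i<n.\]
\end{corollary}
\begin{proof}
These conditions say exactly that $h_i=a(p^{n-i}-1)+b$ for some $a,b\in\Z$.
\end{proof}

These are the counterparts, for tilting modules, of the Borel--Smith conditions which describe the h-marks of endotrivial complexes for finite groups \cite{Mi25}.

\end{document}
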